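\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsfonts,amsmath,tikz,hyperref}
\usepackage[lmargin=34mm,rmargin=34mm,tmargin=34mm,bmargin=34mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\renewcommand{\baselinestretch}{1.14}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[On the Vertex Connectivity of Visibility Graphs]
{On the Vertex Connectivity of Visibility Graphs:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Two points of a finite planar set are adjacent in its visibility graph if no
third point of the set lies between them. Payne, P\'or, Valtr and Wood proved
that a non-collinear visibility graph with minimum degree $\delta$ has
vertex-connectivity at least $\frac{\delta}{2}+1$. We give a short proof of
this theorem, and of the result on red and blue point sets that underlies it.
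The proof uses one shortest matching and one triangulation. It needs no
induction, no Ham Sandwich Theorem, and no lemma on joining coloured geometric
graphs.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{visibility graph} of a finite set $P\subset\mathbb{R}^2$ is the graph
on $P$ in which distinct points $v$ and $w$ are adjacent whenever the open
segment $vw$ misses $P$. It is \emph{non-collinear} if no line contains $P$. A
vertex $v$ has exactly one neighbour on each ray from $v$ that contains another
vertex, so $\deg(v)$ is the number of such rays. See \cite{KPW,GG} for
background on these graphs.

This paper concerns the relation between the vertex-connectivity $\kappa$ and
the minimum degree $\delta$ of a visibility graph. Recall that $\kappa$ is the
least number of vertices whose deletion disconnects the graph, except that
$\kappa=\delta$ for a complete graph. Every graph has $\kappa\leq\delta$. The
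main result of Payne, P\'or, Valtr and Wood~\cite{PPVW} is that
$\kappa\geq\frac{\delta}{2}+1$ for every non-collinear visibility graph. We give
a simpler proof of this bound (Theorem~\ref{halfdelta}). Their conjecture that
$\kappa\geq\frac{2\delta+1}{3}$ is not addressed here.

Let $A$ and $B$ be disjoint finite sets of points in the plane, thought of as
red and blue. An \emph{$AB$-segment} is an \emph{open} line segment with one end
in $A$ and the other in $B$. It is allowed to pass through further points of
$A\cup B$. The link with connectivity is the following observation
from~\cite{PPVW}.

\begin{observation}\label{obs}
Suppose the vertices of a visibility graph are partitioned into sets $A$, $B$
and $C$, with no edge between $A$ and $B$. Then every $AB$-segment contains a
vertex of $C$, because the vertices on its closure form a path from $A$ to $B$.
\end{observation}

The real work is to show that $n$ red and $n$ blue points, not all collinear,
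determine $n+1$ pairwise disjoint $AB$-segments (Theorem~\ref{segments}). The
proof in \cite{PPVW}, which is the only earlier one we know, is an induction
using the Ham Sandwich Theorem. A line containing many points must be treated
separately, by a case analysis and a second induction. That induction in turn
rests on a lemma, with a long proof, about joining two properly coloured
non-crossing geometric graphs by an edge.

We construct the segments directly. First we cover the points by disjoint closed
segments, each containing as many red points as blue (Lemma~\ref{cover}). In a
triangulation that has these segments as edges, each of them gets a triangle of
its own. The third vertex of that triangle differs in colour from exactly half
of the points on the segment, whichever colour it has, and this gives the count.

The statement of Theorem~\ref{segments} and the degree count that leads from it
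to Theorem~\ref{halfdelta} are taken from \cite{PPVW}. Our two tools are also
familiar for points in general position. It is folklore that a shortest
red--blue perfect matching has no crossings; see for example \cite{BBMS}.
Triangulations give the standard linear lower bound on the number of points
needed to block all pairs in an uncoloured set \cite{DPT,Mat,PW}. The
contribution here is to combine the two in a way that handles arbitrary
collinearities.

\section{A Key Lemma}

When collinear points are allowed, the segments of a shortest matching may meet.
However, they can only do so along a common line, and then we merge them.

\begin{lemma}\label{cover}
Let $A$ and $B$ be disjoint finite sets of points in the plane with $|A|=|B|$.
Then $A\cup B$ can be covered by pairwise disjoint closed segments, each of
which has its ends in $A\cup B$ and contains equally many points of $A$ and
of~$B$.
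\end{lemma}

\begin{proof}
Take a perfect matching between $A$ and $B$, drawn with closed segments, whose
total length is minimum. Suppose two of its segments $ab$ and $a'b'$ share a
point $x$, where $a,a'\in A$ and $b,b'\in B$. By minimality and the triangle
inequality,
\[
|ab|+|a'b'|\;\leq\;|ab'|+|a'b|\;\leq\;
\bigl(|ax|+|xb'|\bigr)+\bigl(|a'x|+|xb|\bigr)\;=\;|ab|+|a'b'|.
\]
Equality holds throughout, so $x$ also lies on the segments $ab'$ and $a'b$.
Since $A$ and $B$ are disjoint, we may assume by symmetry that $x\notin A$. Each
of the lines $ax$ and $a'x$ then contains both $b$ and $b'$, so $a$, $b$, $a'$
and $b'$ are collinear.

It follows that each connected component of the union of the matching is a
closed segment with ends in $A\cup B$. These components cover $A\cup B$. Each
contains equally many points of $A$ and of $B$, since matched points lie in the
same component.
\end{proof}

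\section{Vertex Connectivity}

A \emph{triangulation} of a finite non-collinear set $V$ is a set of
non-degenerate closed triangles with union $\conv(V)$ and vertex set $V$, any
two of which are disjoint or intersect in a common vertex or a common side. We
quote just one result, the textbook fact that non-crossing edges can be
completed to a triangulation. One simply adds segments between points of $V$ for
as long as this is possible without crossing an edge or passing through a point
of $V$. General position is not required.

\begin{theorem}\label{triang}
\emph{(Constrained triangulation. See \cite[Section 9.1]{BCKO} and \cite{LL}.)}
Let $S_1,\dots,S_m$ be pairwise disjoint closed segments of positive length in
the plane, whose set of ends $V$ is not collinear. Then $V$ has a triangulation
in which each $S_i$ is a side of some triangle.
\end{theorem}

\begin{theorem}\label{segments}
Let $A$ and $B$ be disjoint sets of $n$ points each in the plane, with $A\cup B$
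not collinear. Then there are $n+1$ pairwise disjoint $AB$-segments.
\end{theorem}

\begin{proof}
Let $S_1,\dots,S_m$ be the segments given by Lemma~\ref{cover}. Say $S_i$
contains $k_i\geq1$ points of each colour, so that $k_1+\dots+k_m=n$. These
segments cover $A\cup B$, so their ends are not all collinear. Apply
Theorem~\ref{triang}, and for each $i$ choose a triangle $T_i$ of the
triangulation with $S_i$ as a side. Let $R_i$ be $T_i$ with its other two closed
sides removed.

Let $i\neq j$. Any two sides of a triangle meet, whereas $S_i$ and $S_j$ do not,
so $S_i$ is not a side of $T_j$. Thus $T_i\neq T_j$, and $T_i\cap T_j$ is empty,
a vertex, or a side other than $S_i$. Hence
\begin{equation}\label{private}
R_i\cap T_j=\emptyset \qquad\text{for all } i\neq j.
\end{equation}

Let $p_i\in A\cup B$ be the vertex of $T_i$ opposite $S_i$. Let $Q_i$ consist of
the $k_i$ points of $A\cup B$ on $S_i$ that differ in colour from $p_i$, and let
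$r_i$ be a point on $S_i$ with the same colour as $p_i$. Choose $AB$-segments as
follows (see Figure~\ref{fans}).
\begin{itemize}
\item Join every point of $Q_1$ to $p_1$, and also join one point of $Q_1$ to
$r_1$. This gives $k_1+1$ open segments in $T_1$.
\item For $i\geq2$, join each $q\in Q_i$ to $r_i$ if $q$ is an end of $S_i$, and
to $p_i$ otherwise. This gives $k_i$ open segments in $R_i$.
\end{itemize}
For each $i$, the segments drawn to $p_i$ lie on distinct rays from $p_i$ and
miss $S_i$. Those drawn to $r_i$ lie in $S_i$, on distinct rays from $r_i$. So
segments with the same index are disjoint, and by \eqref{private} so are
segments with different indices. There are $1+k_1+\dots+k_m=n+1$ of them.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85]
\begin{scope}
\fill[gray!15] (0,0)--(5,0)--(2.3,2.5)--cycle;
\draw[gray] (0,0)--(5,0)--(2.3,2.5)--cycle;
\foreach \x in {0,1,3} {\draw[very thick] (\x,0)--(2.3,2.5);}
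\draw[very thick] (1,0)--(2,0);
\foreach \x in {0,1,3} {\filldraw (\x,0) circle (3pt);}
\foreach \x in {2,4,5} {\filldraw[fill=white] (\x,0) circle (3pt);}
\filldraw[fill=white] (2.3,2.5) circle (3pt);
\node at (2.3,2.9) {$p_1$};
\node at (2,-0.45) {$r_1$};
\node at (0.2,2.4) {(a)};
\end{scope}
\begin{scope}[xshift=7cm]
\fill[gray!15] (0,0)--(5,0)--(2.3,2.5)--cycle;
\draw[gray] (0,0)--(5,0);
\draw[gray,dashed] (0,0)--(2.3,2.5)--(5,0);
\foreach \x in {1,3} {\draw[very thick] (\x,0)--(2.3,2.5);}
\draw[very thick] (0,0)--(2,0);
\foreach \x in {0,1,3} {\filldraw (\x,0) circle (3pt);}
\foreach \x in {2,4,5} {\filldraw[fill=white] (\x,0) circle (3pt);}
\filldraw[fill=white] (2.3,2.5) circle (3pt);
\node at (2.3,2.9) {$p_i$};
\node at (2,-0.45) {$r_i$};
\node at (0.2,2.4) {(b)};
\end{scope}
\end{tikzpicture}
\caption{\label{fans}(a) The $k_1+1$ segments in $T_1$. (b) The $k_i$ segments
in $R_i$ for $i\geq2$. The black points form $Q_1$ and $Q_i$ respectively.}
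\end{figure}

In \cite{PPVW}, Theorem~\ref{segments} is stated for non-crossing edges of the
\emph{bivisibility graph}, that is, for disjoint $AB$-segments containing no
point of $A\cup B$. That form follows by shortening each of our segments to one
between consecutive points of different colours.

\begin{theorem}\label{halfdelta}
If $G$ is a non-collinear visibility graph with minimum degree $\delta$, then
$\kappa(G)\geq\frac{\delta}{2}+1$.
\end{theorem}

\begin{proof}
As $G$ is non-collinear, at least two rays from each vertex contain other
vertices. Thus $\delta\geq2$, or equivalently $\delta\geq\frac{\delta}{2}+1$.
This settles the case in which $G$ is complete. Otherwise, partition $V(G)$ into
sets $A$, $B$ and $C$ with no edge between $A$ and $B$, where $|C|=\kappa(G)$
and $1\leq|A|\leq|B|$. Take any $B'\subseteq B$ with $|B'|=|A|$.

First suppose that $A\cup B'$ is not collinear. Then $|C|\geq|A|+1$ by
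Theorem~\ref{segments} and Observation~\ref{obs}. A vertex of $A$ has all its
neighbours in $A\cup C$, so
\[
\delta\;\leq\;|A|-1+|C|\;\leq\;2|C|-2,
\]
as required.

Now suppose that $A\cup B'$ is collinear. Fix $b\in B'$, and let $a$ be a point
of $A$ furthest from $b$. The ray from $a$ through $b$ contains all of $A$. So
every ray from $a$ that contains another vertex contains a vertex of $B\cup C$,
and hence a vertex of $C$ by Observation~\ref{obs}. Therefore
$|C|\geq\deg(a)\geq\delta\geq\frac{\delta}{2}+1$.
\end{proof}

\end{document}
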